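# A short proof of the sharp bound on radically different opinions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be conditional probabilities of the same event, and let $0\le\delta<\frac12$. We prove the sharp inequality $P(|X-Y|\ge 1-\delta)\le 2\delta/(1+\delta)$ by applying Markov's inequality to one explicit random variable. This gives the main result of Burdzy and Pitman together with its sharpening by Burdzy and Pal, and answers Burdzy and Pitman's request for a simple proof. The same argument proves the theorem of Cichomski and Osękowski for any number of experts. A variant determines the sharp bound when the probability of the event is prescribed.

## 1. The theorem and earlier work

A pair $(X,Y)$ is *coherent* if $X=P(A\mid\mathcal G)$ and $Y=P(A\mid\mathcal H)$ for an event $A$ and sub-$\sigma$-fields $\mathcal G,\mathcal H$ of some probability space. For $0\le\delta\le1$ put

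$$
\varepsilon(\delta)=\sup_{(X,Y)\text{ coherent}}P(|X-Y|\ge1-\delta).
$$

Let $\varepsilon_{m\times n}(\delta)$ be the same supremum over pairs in which $X$ takes at most $m$ values and $Y$ at most $n$ values. Let $\varepsilon_{\rm finite}=\sup_{m,n}\varepsilon_{m\times n}$.

**Theorem 1** (Burdzy–Pitman [6], Burdzy–Pal [5]). *Let $n\ge2$. For $0\le\delta<\frac12$,*

$$
\varepsilon_{1\times n}(\delta)=\delta,\qquad
\varepsilon_{2\times2}(\delta)=\varepsilon_{\rm finite}(\delta)=\varepsilon(\delta)=\frac{2\delta}{1+\delta}.
$$

*For $\frac12\le\delta\le1$, all four quantities equal $1$.*

This contains both Proposition 1.1 and Claim 1.2 of [6]. The earlier results and proofs are as follows.

- Burdzy [3, Theorem 14.1] proved $\varepsilon(\delta)\le5\delta$ for $\delta\le1/10$. Pitman proved $2\delta/(1+\delta)\le\varepsilon(\delta)\le2\delta$; see [4, Theorem 18.1]. The lower bound comes from an example of Dubins and Pitman [8].
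- Burdzy and Pitman [6, Proposition 1.1] evaluated $\varepsilon_{1\times n}$ and $\varepsilon_{2\times2}$, using three lemmas and a case analysis. For general pairs they gave the upper bound $\min(2\delta,1)$. They stated the sharp bound as Claim 1.2 and asked for a simple proof in Problem 5.1.
- Burdzy and Pal [5] proved the sharp bound by discretization followed by a long sequence of transformations of finite models.
- Cichomski and Osękowski [7] gave a second proof, which covers any number of experts. It uses discretization, symmetrization, a reduction to forests of intervals, and dynamic programming.

I know of no other proof of the sharp bound.

**What is new.** The main contribution is the proof of Theorem 1, given in full in Section 2. It works directly with arbitrary $\sigma$-fields and uses only the definition of conditional expectation and Markov's inequality.

The other two sections are supplements. Section 3 obtains the theorem of [7] from the same lemma. Section 4 solves Problem 5.4 of [6], in which $P(A)$ is prescribed. To my knowledge that result is new.

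Testing coherence against fair bets is a known idea. It underlies the no-trade characterization of Arieli, Babichenko, Sandomirskiy and Tamuz [2], and duality is used to bound moments in [1, 9]. The new step is to find a bet that gives the sharp tail bound. No result of these papers is used below.

## 2. Proof of Theorem 1

Conditional expectations of $[0,1]$-valued variables are always taken to be $[0,1]$-valued.

**Lemma.** *Let $0\le\delta<\frac12$, let $Z$ take values in $[0,1]$, and let $X=E(Z\mid\mathcal G)$. Define*

$$
W_X=\begin{cases}
\delta+Z-X&\text{if }X\le\delta,\\
\delta+X-Z&\text{if }X\ge1-\delta,\\
\delta&\text{otherwise.}
\end{cases}
$$

*Then $W_X\ge0$ and $EW_X=\delta$.*

*Proof.* In the first case $W_X\ge Z\ge0$, and in the second $W_X\ge1-Z\ge0$. The events $\{X\le\delta\}$ and $\{X\ge1-\delta\}$ belong to $\mathcal G$, so $Z-X$ has integral zero over each of them. ∎

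**The upper bound for general pairs.** Let $\delta<\frac12$, let $(X,Y)$ be coherent, and put $D=\{|X-Y|\ge1-\delta\}$. Form $W_X$ and $W_Y$ with $Z=\mathbf 1_A$. On $D$, one of $X,Y$ is at most $\delta$ and the other is at least $1-\delta$. Hence $Z$ cancels from the sum:

$$
W_X+W_Y=2\delta+|X-Y|\ge1+\delta\qquad\text{on }D.
$$

The sum is nonnegative everywhere and has mean $2\delta$. By Markov's inequality,

$$
P(D)\le\frac{2\delta}{1+\delta}.
$$

**The upper bound for $1\times n$ pairs.** If $X$ is constant, then $X=EY$. Apply the lemma with $Z=Y$ and the trivial $\sigma$-field. Now $W_X=\delta+|X-Y|\ge1$ on $D$, so $P(D)\le\delta$.

**The lower bounds.** These come from the known examples [5, 6, 8]. There is nothing to prove for $\delta=0$.

For $0<\delta<\frac12$, take three points $\omega_0,\omega_1,\omega_2$ with masses proportional to $1-\delta,\ \delta,\ \delta$. Let $A=\{\omega_1,\omega_2\}$. Expert $i\in\{1,2\}$ learns only whether $\omega_i$ has occurred. Her conditional probability of $A$ is $1$ at $\omega_i$ and $\delta$ elsewhere. The two opinions form a $2\times2$ pair and differ by $1-\delta$ on $A$. Therefore

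$$
\frac{2\delta}{1+\delta}=P(A)\le\varepsilon_{2\times2}(\delta)\le\varepsilon_{\rm finite}(\delta)\le\varepsilon(\delta).
$$

Finally, consider the $1\times2$ pair $X=P(A)$, $Y=\mathbf 1_A$. If $P(A)=\delta$, then $|X-Y|=1-\delta$ on $A$, so $\varepsilon_{1\times n}(\delta)\ge\delta$. If $P(A)=\frac12$, then $|X-Y|=\frac12$ everywhere, so all four suprema equal $1$ for $\delta\ge\frac12$. This completes the proof of Theorem 1. ∎

**Interpretation.** Give each expert capital $\delta$, and consider a ticket that pays $1$ if $A$ occurs. An expert buys or sells one ticket at her own fair price whenever she can cover the worst possible loss. Her final capital is $W_X$. When the experts disagree radically, one buys cheaply and the other sells dearly. Together they then turn $2\delta$ into at least $1+\delta$, whether or not $A$ occurs. In a fair game without debt, this has probability at most $2\delta/(1+\delta)$.

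**Comparison with Pitman's bound.** Pitman's proof of the bound $2\delta$ amounts to using the smaller variable $Z\mathbf 1_{\{X\le\delta\}}+(1-Z)\mathbf 1_{\{X\ge1-\delta\}}$ in place of $W_X$. This omits the capital that was not put at risk. On $D$ the two omitted amounts total at least $\delta$, which accounts for the factor $1+\delta$.

## 3. Any number of experts

**Theorem 2** (Cichomski–Osękowski [7]). *Let $k\ge2$ and $0\le\delta<\frac12$. If $X_i=P(A\mid\mathcal G_i)$ for $1\le i\le k$, then*

$$
P\Big(\max_{i,j}|X_i-X_j|\ge1-\delta\Big)\le\min\Big(\frac{k\delta}{1+\delta},\,1\Big),
$$

*and the bound is attained.*

*Proof.* The variables $W_{X_i}$, formed with $Z=\mathbf 1_A$, are nonnegative, and their sum has mean $k\delta$. On the event in question, two of them already sum to at least $1+\delta$. Markov's inequality gives the bound.

For sharpness we restate the example of [7]. We may assume $\delta>0$. Put $r=\delta/(1+\delta)$ and suppose first that $kr\le1$. Let $Z=\mathbf 1_A$ be a fair bit. Let $J\in\{0,\dots,k\}$ be independent of $Z$, with $P(J=i)=r$ for $1\le i\le k$. Read the index $k+1$ as $1$.

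Expert $i$ learns whether $J=i$. She also sees a bit, which equals $1-Z$ if $J=i+1$ and equals $Z$ otherwise. If $J=i$, then $X_i=Z$. Given $J\ne i$, her bit is wrong with probability $r/(1-r)=\delta$, independently of $Z$. So in that case $X_i=1-\delta$ if she sees $1$, and $X_i=\delta$ if she sees $0$.

Thus $|X_i-X_{i+1}|=1-\delta$ on $\{J=i+1\}$, and the event has probability at least $kr$. If $kr>1$, use this example with the smaller parameter $\delta'=1/(k-1)$, which gives probability $1$. ∎

## 4. A further application: prescribed $P(A)$

Fix $0<\delta<\frac12$. Let $\varepsilon(\delta,p)$ be the supremum defining $\varepsilon(\delta)$, restricted to $P(A)=p$. Put $d=1-\delta$ and

$$
q_t=\frac{2t}{2t+d},\qquad p_t=(t+d)\,q_t\qquad(0\le t\le\delta).
$$

Both $p_t$ and $q_t$ increase from $0$ to $2\delta/(1+\delta)$, which is less than $\frac23$.

**Theorem 3.** *The function $p\mapsto\varepsilon(\delta,p)$ is the least concave function $F$ on $[0,1]$ such that $F(p_t)\ge q_t$ and $F(1-p_t)\ge q_t$ for all $t\in[0,\delta]$.*

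Eliminating $t$ gives $q_t=Q(p_t)$, where $Q(p)=\big(p+d-\sqrt{p^2+d^2}\big)/d$ is increasing and concave. If $\delta\le\frac13$, then $p_\delta\le\frac12$, and the theorem reads

$$
\varepsilon(\delta,p)=Q\Big(\min\Big(p,\ 1-p,\ \frac{2\delta}{1+\delta}\Big)\Big).
$$

*Proof of the lower bound.* Take a partition $B_0,B_1,B_2$ with masses proportional to $d,t,t$. Let $A$ miss $B_0$ and occupy a fraction $t+d$ of each of $B_1$ and $B_2$, so that $P(A)=p_t$. Expert $i\in\{1,2\}$ learns whether $B_i$ occurs. Her opinion is $t+d$ on $B_i$ and $t$ elsewhere. Hence $\varepsilon(\delta,p_t)\ge q_t$.

Replacing $A$ by its complement shows that $\varepsilon(\delta,\cdot)$ is symmetric about $\frac12$. Mixing two models by a coin toss seen by both experts shows that it is concave. So $\varepsilon(\delta,\cdot)\ge F$.

*Proof of the upper bound.* The function $F$ is nonnegative and symmetric, and $\varepsilon(\delta,0)=0$. We may therefore assume $0<p\le\frac12$. By concavity and symmetry, there is a nondecreasing affine function $\ell$ with $2\ell\ge F$ and $2\ell(p)=F(p)$.

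Since $q_t\le2p_t$ and $q_t\le\frac23\le2(1-p_t)$, we have $F(x)\le2x$. So $\ell(0)\ge0$ and $\ell(p)\le p$, which forces $\ell(1)\le1$. Because $\ell$ is affine, the inequalities $2\ell(p_t)\ge q_t$ and $2\ell(1-p_\delta)\ge q_\delta$ can be written as

$$
(t+d)\,\ell(t)+t\,\ell(t+d)\ge t,\qquad \delta\,\ell(0)+\ell(d)\ge\delta. \tag{1}
$$

We replace $W_X$ by $w(X,\mathbf 1_A)$, where $w$ is defined as follows. For $x\le\delta$, let

$$
w(x,1)=\min\Big(1,\frac{\ell(x)}x\Big),\qquad w(x,0)=\frac{(\ell(x)-x)^+}{1-x},
$$

with $w(0,1)=1$. Both functions take values in $[0,1]$ and are nonincreasing, because $\ell(0)\ge0$ and $\ell(1)\le1$. Put $w(x,z)=1-w(x-d,z)$ for $x\ge d$, and $w(x,z)=0$ for $\delta<x<d$. Then $w\ge0$, and $y-x\ge d$ implies

$$
w(x,z)+w(y,z)=1+w(x,z)-w(y-d,z)\ge1. \tag{2}
$$

We claim that $\bar w(x):=x\,w(x,1)+(1-x)\,w(x,0)$ is at most $\ell(x)$. Equality holds for $x\le\delta$, and the claim is trivial for $\delta<x<d$. For $x=t+d$ with $0\le t\le\delta$ there are two cases.

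- If $\ell(t)<t$, the first inequality in (1) gives
$$\bar w(x)=1-\frac{x\,\ell(t)}t\le\ell(x).$$
- If $\ell(t)\ge t$, the second inequality in (1) gives
$$\bar w(x)=\frac{\delta-t}{1-t}\,\big(1-\ell(t)\big)\le\delta\,\big(1-\ell(0)\big)\le\ell(d)\le\ell(x).$$

Now let $(X,Y)$ be coherent with $P(A)=p$. Conditioning on $\mathcal G$ gives $E\,w(X,\mathbf 1_A)=E\,\bar w(X)\le E\,\ell(X)=\ell(p)$, and likewise for $Y$. By (2) and Markov's inequality, $P(|X-Y|\ge d)\le2\ell(p)=F(p)$. ∎
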